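\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ff}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}

\title{A short proof for unions of non-trivial intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inozemtsev and Kupavskii proved that if $n>(2+\epsilon)k^2$ and $n$ is large, then any $s<n$ non-trivial intersecting families in $\binom{[n]}{k}$ together contain fewer sets than $s$ full stars do. We give a short, self-contained proof of this theorem. Its hardest step is replaced by an induction that works in an arbitrary down-set. We also show that, for arbitrary intersecting families, stars are optimal whenever $n\ge 2k^2+s$.
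\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $\binom{[n]}{k}$ for the family of $k$-subsets of $[n]$. A family is \emph{intersecting} if no two of its members are disjoint. The basic example is the \emph{full star} $\mathcal S_x$, formed by all $k$-sets through a point $x$. By the Erd\H os--Ko--Rado theorem \cite{EKR}, no intersecting family in $\binom{[n]}{k}$ is larger when $n\ge 2k$. Subfamilies of full stars are called \emph{trivial}. The largest non-trivial intersecting families were found by Hilton and Milner \cite{HM}. A \emph{cover} of a family $\ff$ is a set meeting all its members, and $\tau(\ff)$ is the least size of a cover. Thus $\ff$ is non-trivial exactly when $\tau(\ff)\ge2$.

Erd\H os \cite{E} asked how many $k$-sets can lie in a union of $s$ intersecting families. Taking $s$ distinct full stars gives $\binom nk-\binom{n-s}{k}$. This is optimal for $s=2$ and $n>(3+\sqrt5)k/2$ by Frankl and F\"uredi \cite{FF}, and for fixed $s$ and $n\ge 2k+C(s)k^{2/3}$ by Ellis and Lifshitz \cite{EL}. Huang \cite{Hu} has announced that $k^{2/3}$ can be replaced by $\sqrt k$. Naserasr and Wang \cite{NW} conjecture an answer for all values of the parameters.

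Equivalently, one asks for the largest $s$-colorable induced subgraph of the Kneser graph $KG_{n,k}$, in which two $k$-sets are adjacent if they are disjoint. Lov\'asz \cite{L} proved that its chromatic number is $n-2k+2$, so the question is of interest for $s$ almost as large as $n$. The following theorem allows such values of $s$. Our aim is to give it a simple proof.

\begin{theorem}[Inozemtsev and Kupavskii \cite{IK}]\label{main}
For every $\epsilon>0$ there is $n_0$ with the following property. Let $n,k,s$ be positive integers with $n\ge n_0$, $n>(2+\epsilon)k^2$ and $s<n$. If $\ff_1,\dots,\ff_s\subset\binom{[n]}{k}$ are non-trivial intersecting families, then
\[
|\ff_1\cup\dots\cup\ff_s|<\binom nk-\binom{n-s}{k}.
\]
\end{theorem}

The constant $2$ is best possible: for $k\ge3$ and $n=2(k-1)^2$, all of $\binom{[n]}{k}$ is a union of $n-2k+2$ non-trivial intersecting families \cite{KK}.

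A corollary for arbitrary intersecting families is stated in \cite{IK} for large $n>(2+\epsilon)k^2+s$. Our lemmas give it with no $\epsilon$ and no assumption that $n$ is large.

\begin{theorem}\label{second}
Let $n\ge 2k^2+s$, and let $\ff$ be a union of $s$ intersecting families in $\binom{[n]}{k}$. Then $|\ff|\le\binom nk-\binom{n-s}{k}$, with equality only if $\ff$ is a union of $s$ full stars.
\end{theorem}

We keep the outline used in \cite{IK}, which is due to Kiselev and Kupavskii \cite{KK}. Each family is replaced by at most $k$ edges of a graph and a remainder. One shows that the graph has many independent $k$-sets, and that the remainders contain few of them. The second claim is the difficult one. In \cite{IK} it is taken from \cite[Theorem~13]{KK}, whose proof builds a tree of conditions on the $k$-sets and estimates clique counts in a different induced subgraph at each node. The range $n\ge2k^3$ is then treated separately, using the Hilton--Milner theorem.

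The new idea here is to count all independent sets of size \emph{at most} $k$, giving a set $A$ the weight $\lambda^{|A|}$. These sets form a down-set, and this alone bounds the weight of a remainder (Lemma~\ref{covers}). For a suitable $\lambda$ the $k$-sets form the heaviest layer, so returning to them costs only a factor $k+1$. No clique estimates are needed inside the branching, and one argument handles all $n$ and $k$. Everything we use is proved below.

\section{Proofs}

\subsection{Preliminaries}

As in \cite{KK}, a family $\mathcal H$ \emph{set-covers} $\ff$ if every member of $\ff$ contains a member of $\mathcal H$. Our first lemma is a variant of \cite[Lemma~12]{KK}.

\begin{lemma}\label{split}
Let $\ff\subset\binom{[n]}{k}$ be a non-trivial intersecting family. There are $x\in[n]$ and an integer $t$ with $2\le t\le k$ such that
\begin{enumerate}
\item[(i)] the members of $\ff$ containing $x$ are set-covered by $t$ pairs;
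\item[(ii)] the members of $\ff$ avoiding $x$ are set-covered by at most $t(t-1)$ pairs;
\item[(iii)] the members of $\ff$ avoiding $x$ are covers of $\G=\{F\setminus\{x\}:F\in\ff\}$, and $\tau(\G)=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a smallest cover of $\ff$. For $y\in C$, let $C_y$ be a smallest cover of $\ff$ avoiding $y$. Some member of $\ff$ avoids $y$, and every member is a cover, so $2\le|C|\le|C_y|\le k$. Choose $x\in C$ with $t=|C_x|$ as large as possible.

A member containing $y\in C$ contains a pair $\{y,z\}$ with $z\in C_y$. Taking $y=x$ gives (i), and letting $y$ run over $C\setminus\{x\}$ gives (ii). Finally, a set avoiding $x$ covers $\G$ if and only if it covers $\ff$, which gives (iii).
\end{proof}

A family is a \emph{down-set} if it contains all subsets of its members. Given $\lambda>0$, define the \emph{weight} of a family $\mathcal A$ by $w(\mathcal A)=\sum_{A\in\mathcal A}\lambda^{|A|}$. These are the weights of the hard-core model. The next lemma is proved by the branching idea of Erd\H os and Lov\'asz \cite{ErL}, with the branches made disjoint as in \cite{KK}.

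\begin{lemma}\label{covers}
Let $\D\subset2^{[n]}$ be a down-set and let $t\ge0$ be an integer. Let $\G$ be a family of non-empty subsets of $[n]$, each of size at most $k$, with $\tau(\G)\ge t$. Then the members of $\D$ that cover $\G$ have total weight at most $q^t\,w(\D)$, where $q=1-e^{-\lambda k}$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $t\ge1$, fix $G\in\G$, and let $\D'$ consist of the members of $\D$ disjoint from $G$. Every member of $\D$ is the union of a member of $\D'$ and a subset of $G$. Hence $w(\D)\le(1+\lambda)^kw(\D')\le e^{\lambda k}w(\D')$, that is,
\[
w(\D\setminus\D')\le q\,w(\D).
\]
For $y\in G$ put
\[
\D_y=\{A\setminus\{y\}:A\in\D\setminus\D',\ \min(A\cap G)=y\},\qquad
\G_y=\{G'\in\G:y\notin G'\}.
\]
Then $\D_y$ is a down-set and $\tau(\G_y)\ge t-1$. If $A\in\D$ covers $\G$, then it meets $G$, and for $y=\min(A\cap G)$ the set $A\setminus\{y\}\in\D_y$ covers $\G_y$. By induction, such sets $A$ have total weight at most
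\[
\sum_{y\in G}\lambda\,q^{t-1}w(\D_y)=q^{t-1}w(\D\setminus\D')\le q^t\,w(\D).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We need a classical inequality of Moon and Moser \cite{MM} and Khad\v ziivanov and Nikiforov \cite{KhN}, stated here for independent sets. The standard double counting that proves it is given at the end of this subsection.

\begin{lemma}\label{moon}
Let $H$ be a graph on $[n]$ with at most $m$ edges, and let $I_j$ be the number of its independent $j$-sets, with $I_0=1$. Then for all $j\ge0$,
\[
(j+1)I_{j+1}\ge\Big(n-j-\frac{2jm}{n}\Big)I_j.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{split} to each $\ff_i$, obtaining $t_i$ and $\G_i$. Form a graph $H$ on $[n]$ as follows. For each $i$ take the pairs from (i) as edges, and if $t_i\le\sqrt k$, take the pairs from (ii) as well. Each family contributes at most $k$ edges. Moreover, $\ff_i$ can contain an independent set of $H$ only if $t_i>\sqrt k$, and any such set covers $\G_i$.

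By Lemma~\ref{moon} with $m=sk$,
\begin{equation}\label{ratio}
(j+1)I_{j+1}\ge d_jI_j,\qquad\text{where}\quad d_j=n-j-\frac{2jks}{n}.
\end{equation}
Put $\delta=\epsilon/(2+\epsilon)$. Since $s<n$ and $n>(2+\epsilon)k^2$, for $0\le j<k$ we have both
\[
d_j>n-2k^2>\delta n\qquad\text{and}\qquad d_j\ge n-s-j.
\]
In particular $I_k\ge d_0\cdots d_{k-1}/k!>0$. Comparing factors as in \cite{IK}, and using $d_0=n$, we get
\begin{equation}\label{many}
\Big(1-\frac sn\Big)I_k\ge\frac{(n-s)\,d_1\cdots d_{k-1}}{k!}\ge\binom{n-s}{k}.
\end{equation}
(If $n-s<k$, the right-hand side is zero.)

Now let $\D$ be the down-set of independent sets of size at most $k$, and take $\lambda=k/(\delta n)$. By \eqref{ratio} we have $\lambda^jI_j\le\lambda^{j+1}I_{j+1}$ for $j<k$, so
\[
w(\D)\le(k+1)\lambda^kI_k.
\]
Every $k$-set has weight $\lambda^k$. Hence, by Lemma~\ref{covers}, the family $\ff_i$ contains at most $(k+1)q^{t_i}I_k$ independent $k$-sets.

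We have $q\le\lambda k=k^2/(\delta n)$, and also $q\le q_0:=1-e^{-1/\delta}$ because $k^2<n$. Use the first bound for two of the $t_i\ge2$ factors $q$, and the second for the rest. For $t_i>\sqrt k$ this gives
\[
(k+1)q^{t_i}\le\frac{K}{n^2},\qquad\text{where}\quad
K=\sup_{r\ge1}\ \delta^{-2}(r+1)r^4q_0^{\sqrt r-2}.
\]
The constant $K$ depends only on $\epsilon$, and it is finite since $q_0<1$. Thus, for $n>K$, each $\ff_i$ contains fewer than $I_k/n$ independent $k$-sets. So more than $(1-s/n)I_k$ of the $k$-sets lie in none of the families, and \eqref{many} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{moon}]
For an independent set $A$, let $b(A)$ be the number of vertices that lie in $A$ or have a neighbor in $A$. Then $A$ extends to exactly $n-b(A)$ independent sets of size $|A|+1$. Whenever $I_j>0$, let $b_j$ be the average of $b$ over the independent $j$-sets, so that
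\[
(j+1)I_{j+1}=(n-b_j)I_j.
\]
Since $b_0=0$ and $b_1\le1+2m/n$, it suffices to show that $b_{j+1}/(j+1)\le b_j/j$ whenever $j\ge1$ and $I_{j+1}>0$.

Let $A$ be an independent $(j+1)$-set. A vertex counted by $b(A)$ is also counted by $b(A\setminus\{a\})$ for all but at most one $a\in A$. Therefore $j\,b(A)\le\sum_{a\in A}b(A\setminus\{a\})$. Summing over $A$ and using the concavity of $z(n-z)$, we obtain
\[
j\,b_{j+1}I_{j+1}\le\sum_Bb(B)\big(n-b(B)\big)\le b_j(n-b_j)I_j=(j+1)b_jI_{j+1},
\]
where $B$ runs over the independent $j$-sets.
\end{proof}

\subsection{Proof of Theorem~\ref{second}}

Theorem~\ref{main} does not depend on this subsection. As in \cite{IK}, we first remove the trivial families. For bounded $k$ the remaining ground set may be too small for Theorem~\ref{main}, so we finish with a direct count.

Put $u=n-s\ge2k^2$ and use induction on $s$, the case $s=0$ being clear. Suppose that one of the families lies in $\mathcal S_x$. Delete $x$ together with all sets containing it, and apply the induction hypothesis to the other $s-1$ families. At least $\binom uk$ of the $k$-sets avoiding $x$ lie outside $\ff$. If $\ff$ misses exactly $\binom uk$ sets, then it contains $\mathcal S_x$, and the rest of $\ff$ is a union of $s-1$ full stars on $[n]\setminus\{x\}$. So $\ff$ is a union of $s$ full stars.

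It remains to prove strict inequality when $s\ge1$ and all the families are non-trivial, which forces $k\ge2$. Let $H$ consist only of the pairs given by Lemma~\ref{split}(i) for these families. It has at most $sk$ edges, so \eqref{ratio} holds. For $j<k$ we have
\[
d_j\ge d:=d_{k-1}\ge u-k+1\ge2k(k-1).
\]

Fix one family, with its $x$, $t$ and $\G$. Its independent members avoid $x$. By (ii) and (iii), they are set-covered by at most $t(t-1)k^{t-2}$ sets of size $t$. Indeed, start with the pairs from (ii). Any set $T$ with $|T|<t$ is disjoint from some $G\in\G$, so $T$ may be replaced by the at most $k$ sets $T\cup\{y\}$ with $y\in G$. By \eqref{ratio}, a $t$-set lies in at most $I_{k-t}\le k(k-1)^{t-1}d^{-t}I_k$ independent $k$-sets. Hence the proportion of independent $k$-sets that belong to our family is at most
\[
t(t-1)\Big(\frac{k(k-1)}{d}\Big)^{t-2}\frac{k(k-1)}{d^2}
\le\frac{t(t-1)}{2^{t-2}}\cdot\frac{k(k-1)}{d^2}
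\le\frac{3k(k-1)}{d^2}=:\rho.
\]
On the other hand,
\[
I_k\Big/\binom uk\ge\prod_{j=0}^{k-1}\frac{d_j}{u-j}
\ge1+\frac su\sum_{j=0}^{k-1}\Big(1-\frac{2jk}{n}\Big)\ge1+\frac{sk}{2u}.
\]
It therefore suffices to check that $(1-s\rho)\big(1+\frac{sk}{2u}\big)>1$, or equivalently that $d^2>6(k-1)u+3k(k-1)s$. Using $d^2\ge n^2-2(k-1)n-4k(k-1)s$ and then $u\ge2k^2$, we find
\begin{align*}
d^2-6(k-1)u-3k(k-1)s
&\ge u(u-8k+8)+s^2+(2u-7k^2+5k+2)s\\
&\ge4k^2(k-2)^2+s^2-(3k+1)(k-2)s\\
&=\big(s-2k(k-2)\big)^2+(k-1)(k-2)s.
\end{align*}
The last expression is positive for all $k\ge2$ and $s\ge1$. \qed

\begin{thebibliography}{99}
\bibitem{EL} D. Ellis and N. Lifshitz, On the union of intersecting families, \emph{Combin. Probab. Comput.} 28 (2019), 826--839.
\bibitem{E} P. Erd\H os, Problems and results on finite and infinite combinatorial analysis, in \emph{Infinite and Finite Sets} (Keszthely, 1973), North-Holland, 1975.
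\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.
\bibitem{ErL} P. Erd\H os and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets} (Keszthely, 1973), North-Holland, 1975, 609--627.
\bibitem{FF} P. Frankl and Z. F\"uredi, Extremal problems concerning Kneser graphs, \emph{J. Combin. Theory Ser. B} 40 (1986), 270--284.
\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 18 (1967), 369--384.
\bibitem{Hu} Y. Huang, Star-complemented families: From local covers to unions of stars, arXiv:2612.24373.
\bibitem{IK} E. Inozemtsev and A. Kupavskii, Two questions on Kneser colorings, arXiv:2405.08797.
\bibitem{KhN} N. Khad\v ziivanov and V. Nikiforov, The Nordhaus--Stewart--Moon--Moser inequality (in Russian), \emph{Serdica} 4 (1978), 344--350.
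\bibitem{KK} S. Kiselev and A. Kupavskii, Trivial colors in colorings of Kneser graphs, arXiv:2012.14528.
\bibitem{L} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.
\bibitem{MM} J. W. Moon and L. Moser, On a problem of Tur\'an, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 283--286.
\bibitem{NW} R. Naserasr and L. Wang, A unified perspective on the Erd\H os--Ko--Rado and Kneser--Lov\'asz theorems, arXiv:2612.42004.
\end{thebibliography}

\end{document}
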